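\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}
\allowdisplaybreaks[1]

\title[A rearrangement inequality for zeros and critical points]
{Beyond Borcea's variance conjecture:\\ a rearrangement inequality for zeros and critical points}
\author{Claude}
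\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For polynomials of sufficiently large degree, we prove a sharp rearrangement
inequality between the distances from the zeros to an arbitrary center and the
reciprocal distances from one zero to the critical points, and we find all cases
of equality. It implies An's H\"older-dual strengthening of Borcea's variance
conjecture for every pair of conjugate exponents, with a degree threshold
independent of the exponents. Using An's quadratic theorem, we also obtain the
conjecture in every degree for an open interval of exponents.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Several old questions about the critical points of polynomials were answered in 2026.

\begin{itemize}
\item Sendov's conjecture, known in large degree from Tao's work \cite{Tao22},
was proved in full by Mazur \cite{Maz26}; see also the exposition \cite{Tao26}.

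\item Zhang \cite{Zha26a} proved the quadratic case of the Tang--Zhang conjecture
\cite{TZ25}, in which the nearest critical point is replaced by an average over
all critical points.

\item Zhang \cite{Zha26b} and Bouthat and Fallat \cite{BF26} proved Borcea's
$2$-variance conjecture \cite{KPPSS11}, in which the enclosing disk is replaced by
an average over all zeros.
\end{itemize}
This paper concerns inequalities in which both averages are taken at once.

Let $P$ be a complex polynomial of degree $n\ge2$, with zeros $z_0,\ldots,z_{n-1}$
and critical points $\zeta_1,\ldots,\zeta_{n-1}$, listed with multiplicity. Let
$a=z_0$ be a simple zero. For $1\le p,\lambda\le\infty$, put
\[
\sigma_p(P)=\min_{c\in\C}\left(\frac1n\sum_{k=0}^{n-1}|z_k-c|^p\right)^{1/p},
\qquad
\tau_\lambda(P,a)=\left(\frac1{n-1}\sum_{j=1}^{n-1}\frac1{|a-\zeta_j|^{\lambda}}\right)^{1/\lambda},
\]
where an infinite exponent means a maximum. Sendov's conjecture reads
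$\sigma_\infty\tau_\infty\ge1$, and the main theorem of \cite{Zha26b} reads
$\sigma_2\tau_\infty\ge1$. Lowering either exponent gives a stronger statement.
For $P(z)=(z-1)z^{n-1}$ and $a=1$ one has
$\sigma_p\tau_\lambda=O(n^{1-1/p-1/\lambda})$, so the exponents cannot be lowered
past the line $1/p+1/\lambda=1$. An \cite[Conjecture~1.1]{An26} conjectured that
the inequality holds on this whole line. We write $p'$ for the exponent conjugate
to $p$.

\begin{conjecture}[H\"older-dual conjecture]\label{conj:an}
Let $a$ be a simple zero of a complex polynomial $P$ of degree $n\ge2$, and let
$1\le p\le\infty$. Then
\begin{equation}\label{eq:holder}
\sigma_p(P)\,\tau_{p'}(P,a)\ge1.
\end{equation}
\end{conjecture}

Three values of $p$ have been settled:
\begin{itemize}
\item $p=1$, which is Borcea's mean deviation conjecture, and $p=\infty$, which is
the Tang--Zhang conjecture. Both results are due to Zhang; see the account and
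references in \cite[\S1.1]{An26}.

\item $p=2$, by An \cite[Theorem~1.2]{An26}, who also shows that equality holds
exactly when the zeros form a regular $n$-gon.
\end{itemize}
Since $\sigma_p$ increases with $p$ while $\tau_{p'}$ decreases, monotonicity does
not carry \eqref{eq:holder} from one exponent to another.

Our main result is a single inequality that lies below all the products in
\eqref{eq:holder}. For a list $\alpha$ of $N$ nonnegative numbers, let $\alpha^*$ be
its decreasing rearrangement on $(0,1]$; it equals the $i$th largest entry of
$\alpha$ on $((i-1)/N,i/N]$. For $c\in\C$, let $r$ be the list of the $n$ numbers
$|z_k-c|$, let $|q|$ be the list of the $n-1$ numbers $|a-\zeta_j|^{-1}$, and define
\[
W(P,a,c)=\int_0^1 r^*(t)\,|q|^*(t)\dd t .
\]

\begin{thm}\label{thm:main}
There is an absolute constant $n_0\ge3$ with the following property. If $P$ is a
complex polynomial of degree $n\ge n_0$, $a$ is a simple zero of $P$, and $c\in\C$,
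then
\begin{equation}\label{eq:main}
W(P,a,c)\ge1.
\end{equation}
Equality holds if and only if, up to a constant factor, either
\begin{enumerate}
\item $P(z)=(z-c)^n-(a-c)^n$; or
\item $P(z)=(z-a)(z-b)^{n-1}$ for some $b\ne a$, and $c$ lies on the closed segment
from $b$ to $(a+b)/2$.
\end{enumerate}
\end{thm}

Every pair of dual rearrangement invariant norms turns \eqref{eq:main} into a
product inequality. The Lebesgue norms give Conjecture~\ref{conj:an}.

\begin{cor}\label{cor:holder}
For $n\ge n_0$, inequality \eqref{eq:holder} holds for every $1\le p\le\infty$.
If $1<p<\infty$, equality holds exactly when the zeros form a regular $n$-gon. If
$p=1$ or $p=\infty$, it holds exactly for the regular $n$-gons and for the constant
multiples of $(z-a)(z-b)^{n-1}$.
\end{cor}

The Ky Fan norms give a second family, which runs from the Tang--Zhang inequality
at $k=1$ to Borcea's mean deviation inequality at $k=n$.

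\begin{cor}\label{cor:kyfan}
Let $n\ge n_0$, $c\in\C$ and $1\le k\le n$. If $L_k$ is the sum of the $k$ largest
distances from $c$ to the zeros of $P$, then
\[
L_k\max\left\{\frac{\tau_1(P,a)}k,\ \frac{\tau_\infty(P,a)}n\right\}\ge1 .
\]
\end{cor}

Because $n_0$ does not depend on $p$, the quadratic case extends to an interval of
exponents with no restriction on the degree.

\begin{thm}\label{thm:interval}
There is an absolute constant $\delta>0$ such that \eqref{eq:holder} holds in every
degree $n\ge2$ whenever $|p-2|<\delta$. For these $p$, equality holds exactly when
the zeros form a regular $n$-gon.
\end{thm}

Our arguments use compactness and give no numerical value for $n_0$ or $\delta$.
They leave \eqref{eq:main} undecided for $3\le n<n_0$, and in those degrees they do
not settle Conjecture~\ref{conj:an} outside the interval of
Theorem~\ref{thm:interval}. The proof of Theorem~\ref{thm:main} uses no computation
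and none of the known cases of the conjecture. Theorem~\ref{thm:interval} relies on
An's theorem, whose proof is partly computer-assisted.

\medskip
\noindent\textbf{Sketch of the proof.}
As in \cite{Tao22}, we study a sequence of counterexamples whose degrees tend to
infinity. We take $c=0$ and work with
\[
q_j=\frac1{a-\zeta_j},\qquad F(t)=\prod_{j=1}^{n-1}(1-atq_j).
\]
These coordinates and the two basic identities for $F$ come from
\cite{Maz26,Tao26,Zha26a,Zha26b}. The zeros are linked to the critical points by
the compression of Pereira \cite{Per03} and Malamud \cite{Mal05}, which we read as a
coupling, following \cite[Proposition~2.1]{An26}.

The hypothesis $W\le1$ forces the integrals of $F$ to concentrate near $t=0$. On
the relevant scale there are two possibilities. If the linear term of $\log F$
dominates, the zeros approach a regular polygon. Otherwise we compare $F$ with a
product of positive factors; a comparison of this kind also appears in
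\cite{An26}. The comparison must be asymptotically an equality, and this
identifies the rescaled limit of $F$ as $(1-t)e^{-t}$. A local argument in each
case then shows that the polynomial is exactly of type (i) or (ii).

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} sets up the sequence of counterexamples.
Section~\ref{sec:moments} contains the moment inequalities and identities, and
Section~\ref{sec:integral} the decay estimate for $F$. The dichotomy is proved in
Section~\ref{sec:large}, and its two cases are treated in Section~\ref{sec:near}.
Section~\ref{sec:completion} deduces the results stated above.

\section{Reduction and notation}\label{sec:notation}

Write $m=n-1$. The quantity $W$ does not change when a similarity of the plane is
applied to the zeros and to $c$. In case (i) of Theorem~\ref{thm:main}, clearly
$W=1$. Next let $n\ge3$ and
\[
P(z)=(z-1)(z+h)^m,\qquad a=1,\qquad c=0,\qquad h\ge0 .
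\]
The critical points are $1-(1+h)/n$ and $-h$, the latter $m-1$ times. Thus $|q|^*$
equals $n/(1+h)$ on $(0,1/m]$ and $1/(1+h)$ elsewhere, and its integral is
$2/(1+h)$. Hence
\begin{equation}\label{eq:two-point}
W=\frac{2h}{1+h}+\frac{1-h}{1+h}=1\quad(h\le1),\qquad
W=\frac{2h}{1+h}-\frac{h-1}{n(1+h)}>1\quad(h>1).
\end{equation}
The range $0\le h\le1$ is case (ii).

Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of triples
$(P,a,c)$ with $n\to\infty$, none of type (i) or (ii), such that
\begin{equation}\label{eq:hyp}
W(P,a,c)\le1 .
\end{equation}
We make $P$ monic and apply a similarity so that
\begin{equation}\label{eq:normalization}
c=0,\qquad a\ge0,\qquad \tau_1(P,a)=1 .
\end{equation}
This sequence is fixed until the end of Section~\ref{sec:near}, and we pass to
subsequences freely. Limits and asymptotic notation refer to it, and estimates are
asserted for large $n$. Implied constants, and the positive constants $C$ and
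$\eta$, are independent of $n$ and of all indices; they may change from line to
line.

\medskip
\noindent\textbf{Notation.}
The symbol $\E$ denotes the average over the $n$ zeros or over the $m$ critical
points, as the context requires.

\begin{itemize}[leftmargin=*,itemsep=4pt]
\item $r_k:=|z_k|$, $\ q_j:=1/(a-\zeta_j)$, and $\mu:=\E q$.

\item $\Pi:=|P(0)|=\prod_{k=0}^m r_k$ and $Q:=\prod_{j=1}^m|q_j|=n/|P'(a)|$.

\item $w_j:=aq_j$, $\ u_j:=1-w_j=-\zeta_jq_j$, and $x_j:=|u_j|$.

\item $Z:=\sum_jw_j$ and $K:=\bigl(\sum_j|w_j|^2\bigr)^{1/2}$.

\item $\kappa:=\sum_j(1-x_j)$ and $\Delta:=\sum_j(1-\sqrt{x_j})$.

\item $F(t):=\prod_j(1-tw_j)$. We write $F_j$ for this product without its $j$th
factor, and $F_{ij}$ when the $i$th and $j$th factors are both removed.
\end{itemize}
The definitions give
\begin{gather}
2\Delta=\kappa+\sum_j(1-\sqrt{x_j})^2,\label{eq:Delta}\\
|w_j|^2=(1-x_j)^2+2(x_j-\Rea u_j),\qquad
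\sum_j(x_j-\Rea u_j)=\Rea Z-\kappa .\label{eq:angular}
\end{gather}

\section{Moment inequalities and polynomial identities}\label{sec:moments}

A \emph{coupling} is a nonnegative array $(\pi_{jk})$, with $1\le j\le m$ and
$0\le k\le m$, whose rows sum to $1/m$ and whose columns sum to $1/n$. The
Hardy--Littlewood inequality \cite[Chapter~2, Theorem~2.2]{BS88}, applied on the
probability space defined by $\pi$, states that
\begin{equation}\label{eq:HL}
\sum_{j,k}\pi_{jk}\alpha_jr_k\le\int_0^1r^*\alpha^*\dd t
\qquad(\alpha_1,\ldots,\alpha_m\ge0).
\end{equation}

The next two lemmas hold for every monic polynomial with a simple zero $a\in\C$.
They use neither \eqref{eq:hyp} nor \eqref{eq:normalization}.

\begin{lem}\label{lem:coupling}
The zeros and the critical points have the same centroid. Moreover, for
$\alpha_1,\ldots,\alpha_m\ge0$ and $b\in\C$,
\begin{gather}
\sum_j\alpha_j|\zeta_j|\le m\int_0^1r^*\alpha^*\dd t,\label{eq:weighted}\\
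\E|\zeta-b|\le\E|z-b|,\label{eq:convex}\\
\sum_j\sqrt{|\zeta_j|}\le\sum_k\sqrt{r_k}.\label{eq:weyl}
\end{gather}
\end{lem}

\begin{proof}
Let $B$ be the compression of $\operatorname{diag}(z_0,\ldots,z_m)$ to the
orthogonal complement of $(1,\ldots,1)$. Its characteristic polynomial is $P'/n$
\cite{Per03,Mal05}. Choose an orthonormal basis $e_1,\ldots,e_m$ in which $B$ is
triangular with diagonal $\zeta_1,\ldots,\zeta_m$. Then $\pi_{jk}=|e_j(k)|^2/m$ is a
coupling, and $\zeta_j=m\sum_k\pi_{jk}z_k$. This gives the statement on centroids.
With the triangle inequality it gives \eqref{eq:convex}, and with \eqref{eq:HL} it
gives \eqref{eq:weighted}.

By Weyl's inequality \cite[Theorem~3.3.13]{HJ91}, $\sum_j\sqrt{|\zeta_j|}$ is at most
the sum of the square roots of the singular values of $B$. As $B$ is a compression,
its $j$th singular value is at most the $j$th largest $r_k$. This proves
\eqref{eq:weyl}.
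\end{proof}

The first two identities below are the origin identity of \cite{Tao26} and its
differential form from \cite{Zha26a}; see also \cite[Lemma~3.2]{Zha26b}.

\begin{lem}\label{lem:identities}
We have
\begin{gather}
n|a|\left|\int_0^1F\dd t\right|=Q\Pi,\label{eq:origin}\\
F(1)+Z\int_0^1F\dd t+\mathcal R=1,\qquad
\mathcal R:=\sum_jw_j^2\int_0^1tF_j\dd t .\label{eq:differential}
\end{gather}
Identity \eqref{eq:differential} holds for arbitrary complex numbers $w_j$. If
$m\ge2$ and $\beta:=\E|u|^2\le1/4$, then, with an absolute implied constant,
\begin{equation}\label{eq:expansion}
|\mu|Q\Pi=\left|1-\frac{a^2}{m-1}\E(q-\mu)^2\right|+O(\beta^{3/2}).
\end{equation}
\end{lem}

\begin{proof}
Since $F(t)=P'(a-at)/P'(a)$, we have $P(0)=-aP'(a)\int_0^1F\dd t$, which gives
\eqref{eq:origin}. From $F_j=F+tw_jF_j$ we get
\begin{equation}\label{eq:derivative}
F'=-\sum_jw_jF_j=-ZF-t\sum_jw_j^2F_j ,
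\end{equation}
and integration gives \eqref{eq:differential}.

Let $E_l$ be the $l$th elementary symmetric function of $u_1,\ldots,u_m$ divided by
$\binom ml$. Expanding $F=\prod_j(1-t+tu_j)$ and using the beta integral, we find
$n\int_0^1F\dd t=\sum_{l=0}^mE_l$. Maclaurin's inequality gives
$|E_l|\le\beta^{l/2}$. As $a\mu=1-E_1$,
\[
na\mu\int_0^1F\dd t=(1-E_1)\sum_{l=0}^mE_l=1+E_2-E_1^2+O(\beta^{3/2}).
\]
Finally, $(m-1)(E_1^2-E_2)=\E(u-E_1)^2=a^2\E(q-\mu)^2$. Taking moduli and using
\eqref{eq:origin} proves \eqref{eq:expansion}.
\end{proof}

We return to the sequence of Section~\ref{sec:notation}. The constant coupling in
\eqref{eq:HL} gives $\E r\cdot\E|q|\le W$, and \eqref{eq:weighted} gives
$\sum_jx_j\le mW$. Together with \eqref{eq:convex}, \eqref{eq:angular} and the
arithmetic--geometric mean inequality, this yields
\begin{equation}\label{eq:basic}
\E|\zeta|\le\E r\le1,\qquad |\mu|,\,Q,\,\Pi\le1,\qquad 0\le\kappa\le\Rea Z .
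\end{equation}

\begin{lem}\label{lem:Delta}
We have $\Delta\to\infty$. In particular, $a>0$ and $F(1)\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:Delta}, $\Delta\ge0$. Suppose that $\Delta=O(1)$ along a subsequence.
Since $x_j=|\zeta_j||q_j|$ and $\sum_j|q_j|=m$,
\[
\sum_j\Bigl(\sqrt{|\zeta_j|}-\sqrt{|q_j|}\Bigr)^2=\sum_j|\zeta_j|-m+2\Delta .
\]
By \eqref{eq:basic}, the left side is $O(1)$ and $\sum_j|\zeta_j|=m+O(1)$. The number
$x_j^{1/4}$ lies between $\sqrt{|\zeta_j|}$ and $\sqrt{|q_j|}$, and
$|x_j^{1/4}-1|\le|\sqrt{x_j}-1|$. Hence \eqref{eq:Delta} gives
\[
\sum_j\Bigl(\sqrt{|\zeta_j|}-1\Bigr)^2=O(1),\qquad
\sum_j\Bigl(\sqrt{|q_j|}-1\Bigr)^2=O(1).
\]
Expanding the first sum shows that $\sum_j\sqrt{|\zeta_j|}=m+O(1)$. By
\eqref{eq:weyl} and \eqref{eq:basic},
\[
\sum_k(\sqrt{r_k}-1)^2\le2n-2\sum_j\sqrt{|\zeta_j|}=O(1).
\]

Thus all $r_k$, $|\zeta_j|$ and $|q_j|$ are bounded, and so is
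$1/|q_j|\le r_0+|\zeta_j|$. It follows that $\sum_k(r_k-1)^2$ and
$\sum_j(|q_j|-1)^2$ are bounded. Expanding about $1$, and using $\sum_kr_k\le n$ and
$\sum_j|q_j|=m$, we obtain
\[
\E r^2\le1+O(1/n),\qquad \E|q|^{-2}=1+O(1/n).
\]
Also $\E|\zeta|^2\ge(\E|\zeta|)^2\ge1-O(1/n)$. Because the two centroids agree,
\[
\E|a-z|^2=\E|a-\zeta|^2+\E r^2-\E|\zeta|^2\le1+O(1/n).
\]
The arithmetic--geometric mean inequality now gives
$|P'(a)|=\prod_{k=1}^m|a-z_k|=O(1)$. This contradicts $|P'(a)|=n/Q\ge n$.

So $\Delta\to\infty$. If $a=0$, then every $x_j$ is $1$ and $\Delta=0$; hence $a>0$.
Finally $|F(1)|=\prod_jx_j\le e^{-2\Delta}$, since $x\le e^{2(\sqrt x-1)}$ for $x\ge0$.
\end{proof}

\section{Integral estimates}\label{sec:integral}

The next lemma confines the integrals in \eqref{eq:differential} to the range
$t=O(1/K)$. It needs no bound on the individual $w_j$.

\begin{lem}\label{lem:decay}
Let $G(t)=\max\{|F(t)|,|F_1(t)|,\ldots,|F_m(t)|\}$. Then
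\begin{equation}\label{eq:decay}
G(t)\le Ce^{-\eta Kt}\quad(0\le t\le1/2),\qquad
(1+K^2)\int_{1/2}^1G\dd t\to0 .
\end{equation}
In particular, $K^2\int_0^1tG\dd t=O(1)$.
\end{lem}

\begin{proof}
\step{Step 1. A single factor.}
Fix $t\in[0,1]$ and put $\rho_j=|1-tw_j|$ and $\ell_j=1-t+tx_j$, so that
$\rho_j\le\ell_j\le1+t|w_j|$. Define
\[
d_j=\bigl(\sqrt{\ell_j}-1\bigr)^2+2\bigl(\sqrt{\ell_j}-\sqrt{\rho_j}\bigr)\ge0 .
\]
We have $\rho_j\le e^{2(\sqrt{\rho_j}-1)}$. The exponent equals $\ell_j-1-d_j$ and is
at least $-2$. Since $\sum_j(\ell_j-1)=-t\kappa$,
\begin{equation}\label{eq:G}
G(t)\le e^{2-H(t)},\qquad H(t):=t\kappa+\sum_jd_j .
\end{equation}
We claim that
\begin{equation}\label{eq:single}
d_j\ge\eta(1-t)\min\{t^2|w_j|^2,\ t|w_j|\}.
\end{equation}
As $\ell_j^2-\rho_j^2=2t(1-t)(x_j-\Rea u_j)$, formula \eqref{eq:angular} gives
\[
(1-t)t^2|w_j|^2\le(\ell_j-1)^2+(\ell_j^2-\rho_j^2).
\]
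If $t|w_j|\le10$, then $\ell_j\le11$ and the right side is at most $Cd_j$. If
$t|w_j|>10$, then $\ell_j\ge t|w_j|-1>9$, so
\begin{equation}\label{eq:big}
d_j\ge\bigl(\sqrt{\ell_j}-1\bigr)^2\ge\tfrac49\ell_j\ge\tfrac25t|w_j| .
\end{equation}
This proves \eqref{eq:single}.

\step{Step 2. The interval $[0,1/2]$.}
Since $|w_j|\le K$, the minimum in \eqref{eq:single} is at least
$K^{-2}|w_j|^2\min\{t^2K^2,tK\}$. Summing over $j$ gives
\[
H(t)\ge\eta\min\{t^2K^2,tK\}\ge\eta(tK-1),
\]
and the first assertion follows from \eqref{eq:G}.

\step{Step 3. The interval $[1/2,1]$.}
Here
\[
\bigl|\sqrt{\ell_j}-1\bigr|=\frac{t|x_j-1|}{\sqrt{\ell_j}+1}
\ge\frac14\bigl|\sqrt{x_j}-1\bigr|,
\]
so $H(t)\ge\Delta/8$ by \eqref{eq:Delta}. Let $S$ be the sum of $|w_j|^2$ over the
indices with $|w_j|\le10$. Then \eqref{eq:single} gives $H(t)\ge\eta(1-t)S$.
Averaging these two bounds, we get
\[
(1+S)\int_{1/2}^1G\dd t\le Ce^{-\Delta/16}.
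\]
For the other indices, \eqref{eq:big} with $t=1$ gives
$|w_j|\le\frac52(\sqrt{x_j}-1)^2$. Hence $K^2\le S+25\Delta^2$, and the second
assertion follows from Lemma~\ref{lem:Delta}.
\end{proof}

\section{The analytic argument for large degrees}\label{sec:large}

\begin{prop}\label{prop:dichotomy}
Along a subsequence, one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $|\mu|Q\Pi\to1$.
\item $K\to\infty$ and, after the critical points are relabeled,
\[
\frac{w_1}K\to1,\qquad \sum_{j\ge2}|w_j|^2=o(K^2),\qquad K^2\int_0^1F\dd t\to0,
\]
and $F_1(s/K)\to e^{-s}$ locally uniformly in $s$.
\end{enumerate}
\end{prop}

\begin{proof}
We shall use the inequality
\begin{equation}\label{eq:weierstrass}
|(1-\xi)e^\xi|\le e^{|\xi|^2/2}\qquad(\xi\in\C),
\end{equation}
which follows from $|1-\xi|^2\le\exp(-2\Rea\xi+|\xi|^2)$. We may assume that either
$|Z|/K\to\infty$ or $Z=O(K)$.

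\step{Step 1. The case $|Z|/K\to\infty$.}
Put $\theta=Z/K$, so that $\Rea\theta\ge0$ by \eqref{eq:basic}, and let
\[
A(s)=e^{\theta s}\sum_j\frac{w_j^2}{K^2}F_j(s/K).
\]
By \eqref{eq:weierstrass}, $|A(s)|\le e^{|s|+|s|^2/2}$ on $\C$. So $A$ and $A'$ are
bounded on compact sets, uniformly in $n$. By Lemma~\ref{lem:decay},
\[
\mathcal R=\int_0^{K/2}sA(s)e^{-\theta s}\dd s+o(1),
\]
and the integrand has modulus at most $Cse^{-\eta s}$. For fixed $T$, integration by
parts shows that the integral over $[0,\min\{T,K/2\}]$ is $O_T(1/|\theta|)$. Letting
first $n$ and then $T$ tend to infinity, we get $\mathcal R\to0$.

Now \eqref{eq:differential} and Lemma~\ref{lem:Delta} give $Z\int_0^1F\dd t\to1$. By
\eqref{eq:origin}, this quantity has modulus $\frac mn|\mu|Q\Pi$. Thus (A) holds.

\step{Step 2. The case $Z=O(K)$: comparison with a positive product.}
Assume from now on that $Z=O(K)$. By \eqref{eq:Delta} and \eqref{eq:basic},
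$2\Delta\le|Z|+K^2$, so $K\to\infty$. Let $M=\max_j|q_j|$. Each factor of
$Q=\prod_j|q_j|e^{1-|q_j|}$ is at most $1$, so $Q\le Me^{1-M}$. Hence
\eqref{eq:origin} gives
\begin{equation}\label{eq:small-integral}
K\left|\int_0^1F\dd t\right|
\le\frac{Me^{1-M}}n\Bigl(\sum_j|q_j|^2\Bigr)^{1/2}
\le\frac{M^{3/2}e^{1-M}}{\sqrt n}\to0 .
\end{equation}
By \eqref{eq:differential}, $\mathcal R\to1$.

Put $\widetilde w_j=1-x_j$, and form $\widetilde F$ and $\widetilde F_j$ from these
numbers. On $[0,1]$ we have $|F|\le\widetilde F$ and $|F_j|\le\widetilde F_j$. Since
$\sum_j\widetilde w_j=\kappa\ge0$, identity \eqref{eq:differential} for
$\widetilde F$ gives
\begin{equation}\label{eq:positive}
\sum_j\widetilde w_j^{\,2}\int_0^1t\widetilde F_j\dd t\le1 .
\end{equation}
By \eqref{eq:angular}, the differences $|w_j|^2-\widetilde w_j^{\,2}$ are nonnegative
and
\begin{equation}\label{eq:difference}
\sum_j\bigl(|w_j|^2-\widetilde w_j^{\,2}\bigr)=2(\Rea Z-\kappa)=O(K).
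\end{equation}
Write $w_j^2=\epsilon_j|w_j|^2$ with $|\epsilon_j|=1$. By \eqref{eq:difference} and
Lemma~\ref{lem:decay},
\[
\sum_j\widetilde w_j^{\,2}\int_0^1t\,\epsilon_jF_j\dd t=\mathcal R+O(1/K)\to1 .
\]
Subtracting the real part from \eqref{eq:positive}, we obtain
\[
\sum_j\widetilde w_j^{\,2}\int_0^1t\bigl(\widetilde F_j-\Rea(\epsilon_jF_j)\bigr)\dd t\le o(1).
\]
Every integrand is nonnegative, and $\sum_j\widetilde w_j^{\,2}\sim K^2$. So some
index, which we call $1$, satisfies
\begin{equation}\label{eq:index}
K^2\int_0^1t\bigl(\widetilde F_1-\Rea(\epsilon_1F_1)\bigr)\dd t\to0 .
\end{equation}

\step{Step 3. The limit profile.}
Since $Z$ and $\kappa$ are $O(K)$, inequality \eqref{eq:weierstrass} shows that
$F_1(s/K)$ and $\widetilde F_1(s/K)$ are uniformly bounded on compact subsets of
$\C$. Along a subsequence they converge locally uniformly to entire functions
$\Psi$ and $\Phi$, while $\epsilon_1\to\epsilon$ and $w_1/K\to w$.

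By \eqref{eq:index}, $|\Psi|\le\Phi=\Rea(\epsilon\Psi)$ on $[0,\infty)$, so
$\epsilon\Psi=\Phi$. Evaluating at $0$ gives $\epsilon=1$. Thus $\Psi=\Phi$, and $w$
is real because $w^2=|w|^2$. Lemma~\ref{lem:decay} gives
$0\le\Phi(s)\le Ce^{-\eta s}$ for $s\ge0$. The same lemma, dominated convergence and
\eqref{eq:small-integral} give
\begin{equation}\label{eq:vanishing}
\int_0^\infty(1-ws)\Phi(s)\dd s=\lim K\int_0^1F\dd t=0 .
\end{equation}
In particular $w>0$, and $x_1/K\to w$. For $0\le t<1$,
\[
\frac{\widetilde F_1'(t)}{\widetilde F_1(t)}
=\sum_{j\ge2}\frac{x_j-1}{1+t(x_j-1)}
\le\sum_{j\ge2}(x_j-1)\le1-x_1 .
\]
Hence $\Phi'+w\Phi\le0$ on $[0,\infty)$. Integration by parts turns
\eqref{eq:vanishing} into $\int_0^\infty s(\Phi'+w\Phi)\dd s=0$. Therefore
$\Phi(s)=e^{-ws}$.

It follows that $K^{-2}\sum_{j\ge2}\widetilde w_j^{\,2}\to-(\log\Phi)''(0)=0$. By
\eqref{eq:difference}, $\sum_{j\ge2}|w_j|^2=o(K^2)$, and so $w=1$.

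Finally, $K\sim|w_1|\le1+x_1\le n$, and $M^2\sim\sum_j|q_j|^2\ge m$. The first
inequality in \eqref{eq:small-integral} now gives
$K^2|\int_0^1F\dd t|=O(M^2e^{-M})\to0$. This proves (B).
\end{proof}

\section{Configurations near equality}\label{sec:near}

\subsection{The regular polygon}

\begin{prop}\label{prop:A}
In case \textup{(A)}, $P(z)=z^n-a^n$ for all large $n$.
\end{prop}

\begin{proof}
Let $\varepsilon=1-|\mu|Q\Pi$. By \eqref{eq:basic}, each of $|\mu|$, $Q$, $\Pi$ lies
in $[1-\varepsilon,1]$. Also
\[
\sum_j\bigl(|q_j|-1-\log|q_j|\bigr)=-\log Q,\qquad
\sum_k(r_k-1-\log r_k)\le-\log\Pi ,
\]
and all summands are nonnegative. Hence $|q_j|=1+O(\sqrt\varepsilon)$ and
$r_k=1+O(\sqrt\varepsilon)$ for all $j$ and $k$. In particular $a\to1$, and
\[
\E|q-\mu|^2=\E(|q|-1)^2+1-|\mu|^2=O(\varepsilon).
\]

Let $g$ be the common centroid. We have $\overline{z_k}=1/z_k+O(\sqrt\varepsilon)$ and
\[
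\left|\E\frac1z\right|=\frac{|P'(0)|}{n|P(0)|}=\frac{|F(1)|}{Q\Pi},
\]
so $g=O(\sqrt\varepsilon+|F(1)|)$. Since $a-g=\E(1/q)$,
\[
1-a\mu=\E\frac{q-\mu}q-g\mu=O\bigl(\sqrt\varepsilon+|F(1)|\bigr).
\]
Consequently,
\[
\beta=\E|u|^2=|1-a\mu|^2+a^2\E|q-\mu|^2\le C\bigl(\varepsilon+|F(1)|^2\bigr).
\]
By Lemma~\ref{lem:Delta}, $\beta\to0$. As $|F(1)|^2\le\beta^m$, the last term can be
absorbed, and $\beta\le C\varepsilon$. On the other hand, \eqref{eq:expansion} gives
\[
\varepsilon\le\frac\beta{m-1}+C\beta^{3/2}.
\]
For large $n$ these two inequalities force $\beta=0$. Then all critical points
are at the origin, as claimed.
\end{proof}

\subsection{The two-point configuration}

Here $a$ is accompanied by a single nearby critical point. By
\eqref{eq:two-point}, equality holds along a whole segment of centers, so the final
estimates must be exact on that segment.

\begin{prop}\label{prop:B}
In case \textup{(B)}, for all large $n$ there is $h\ge0$ such that
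$P(z)=(z-a)(z+ha)^{m}$.
\end{prop}

\begin{proof}
We give up the normalization $\tau_1=1$ and dilate so that $a=1$. This leaves $W$,
$w_j$, $u_j$, $F$, $K$ and $\kappa$ unchanged, and now $q_j=w_j$. Put
\[
Z_1=\sum_{j\ge2}q_j,\qquad U=\sum_{j\ge2}|q_j|,\qquad
\Sigma=\sum_{j\ge2}|q_j|^2,\qquad \Gamma=\sum_{j\ge2}(x_j-\Rea u_j).
\]
Sums over $k$ in this proof run over $1\le k\le m$, and we set
\[
h=\frac1m\sum_kr_k,\qquad R=\max_{0\le k\le m}r_k .
\]

\step{Step 1. A second-order expansion.}
Since $\kappa\ge0$, the bound $|1-tw_i|\le e^{t(x_i-1)}$ gives
\[
|F_1(t)|,\ |F_{1j}(t)|\le e^{t(2-x_1)}\le e^{-Kt/2}\qquad(0\le t\le1,\ j\ge2).
\]
Also $\max_{j\ge2}|q_j|=o(K)$, so $F_{1j}(s/K)\to e^{-s}$ on compact sets, uniformly
in $j$. Therefore
\[
K^2\int_0^1tF_1\dd t\to1,\qquad K^3\int_0^1t^2F_{1j}\dd t\to2,\qquad K^2F_1(1)\to0,
\]
again uniformly in $j$. Integrate $(tF_1)'$, using \eqref{eq:derivative} for the
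product $F_1$ and the relation $F=F_1-q_1tF_1$. The result is
\[
(q_1-Z_1)\int_0^1tF_1\dd t
=F_1(1)-\int_0^1F\dd t+\sum_{j\ge2}q_j^2\int_0^1t^2F_{1j}\dd t .
\]
With (B), this gives
\begin{equation}\label{eq:second-order}
q_1-Z_1=\frac2K\sum_{j\ge2}q_j^2+o\Bigl(1+\frac\Sigma K\Bigr).
\end{equation}

Since $x_1\ge\Rea q_1-1$ and $\sum_{j\ge2}x_j=m-1-\Rea Z_1+\Gamma$, we have
\[
\kappa+\Gamma+\Rea(q_1-Z_1)\le2 .
\]
Moreover,
\begin{equation}\label{eq:imaginary}
(\Ima q_j)^2=(\Ima u_j)^2\le2x_j(x_j-\Rea u_j),
\end{equation}
so $\Rea\sum_{j\ge2}q_j^2\ge\Sigma-o(K)\Gamma$. Substitution of
\eqref{eq:second-order} yields
\[
\kappa+(1-o(1))\Bigl(\Gamma+\frac{2\Sigma}K\Bigr)\le2+o(1).
\]
Thus
\begin{equation}\label{eq:bounded}
\kappa=O(1),\qquad \Gamma=O(1),\qquad \Sigma=O(K),\qquad q_1-Z_1=O(1).
\end{equation}

\step{Step 2. The zeros nearly lie in the unit disk.}
Let $M_2=\max_{j\ge2}|q_j|=o(K)$. Then
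\[
|q|^*=\min\{|q|^*,M_2\}+(|q_1|-M_2)\mathbf 1_{(0,1/m]} .
\]
Apply \eqref{eq:weighted} with $\alpha_j=\min\{|q_j|,M_2\}$, and use
$\int_0^{1/m}r^*\dd t\ge R/n$. This gives
\[
m\ge mW\ge\sum_jx_j+(|q_1|-M_2)\Bigl(\frac mnR-|\zeta_1|\Bigr).
\]
As $\kappa=O(1)$, $|\zeta_1|\le1+1/|q_1|$ and $K\sim|q_1|\le n$, we get
$R\le1+O(1/K)$. By the Gauss--Lucas theorem, $|q_j|\ge1/(1+R)$ for every $j$. Hence
$\Sigma\ge\eta n$, and \eqref{eq:bounded} gives
\begin{equation}\label{eq:R}
\eta n\le|q_1|\le n,\qquad R\le1+O(1/n).
\end{equation}

For $j\ge2$,
\begin{equation}\label{eq:real-u}
2\Rea u_j-1=(|\zeta_j|^2-1)|q_j|^2\le C|q_j|^2/n .
\end{equation}
The right side is bounded because $\Sigma=O(n)$. So $x_j\le\Gamma+\Rea u_j\le C$, and
$q_j=O(1)$. A second use of \eqref{eq:real-u} shows that $\Rea q_j>0$. Then
\eqref{eq:imaginary} gives
\[
|q_j|-\Rea q_j\le\frac{(\Ima q_j)^2}{|q_j|}\le C(x_j-\Rea u_j).
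\]
Summing over $j\ge2$ and using \eqref{eq:bounded}, we conclude that
\begin{equation}\label{eq:U}
U\le|q_1|+O(1).
\end{equation}

\step{Step 3. The other zeros stay away from $a$.}
Define a coupling by
\[
\pi_{10}=\frac1n,\qquad \pi_{1k}=\frac1{m^2n},\qquad \pi_{j0}=0,\qquad
\pi_{jk}=\frac1{m^2}\qquad(j\ge2,\ k\ge1).
\]
By \eqref{eq:HL},
\begin{equation}\label{eq:special}
1\ge W\ge\frac{|q_1|}n+\frac hm\Bigl(U+\frac{|q_1|}n\Bigr).
\end{equation}
With \eqref{eq:U}, this gives $(1+h)U\le m+O(1)$. By the arithmetic--geometric mean
inequality, $\prod_{j\ge2}|q_j|\le C(1+h)^{1-m}$. Hence
\[
\prod_{k=1}^m|1-z_k|=|P'(1)|=\frac n{|q_1|}\prod_{j\ge2}\frac1{|q_j|}\ge\eta(1+h)^{m-1}.
\]
The factors on the left have sum at most $m(1+h)$, so any $m-1$ of them have product
at most $e(1+h)^{m-1}$. Therefore $|1-z_k|\ge\eta$ for $1\le k\le m$. Since
$\zeta_1\to1$, the numbers
\[
y_k=\frac1{1-z_k},\qquad \widehat y_k=\frac1{\zeta_1-z_k}\qquad(1\le k\le m)
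\]
are defined and bounded.

\step{Step 4. A lower bound for $W-1$.}
Let $D=\frac1m\sum_k|1-z_k|$. By \eqref{eq:convex} with $b=1$, we have
$\sum_j|q_j|^{-1}\le m^2D/n$. As $m-1+1/n=m^2/n$, the Cauchy--Schwarz inequality gives
\[
U+\frac{|q_1|}{n^2}\ge\frac{(m-1+1/n)^2}{\sum_j|q_j|^{-1}}\ge\frac{m^2}{nD}.
\]
Inserting this in \eqref{eq:special}, we get $nW\ge(1+h/n)|q_1|+mh/D$. With
$N=(1+h)q_1$, this reads
\begin{equation}\label{eq:two-terms}
n(W-1)\ge\frac{1+h/n}{1+h}\bigl(|N|-n\bigr)+mh\Bigl(\frac1D-\frac1{1+h}\Bigr).
\end{equation}
We measure the distance from the two-point configuration by $\xi_k=z_k+h$. Since
\begin{equation}\label{eq:xi}
|\xi_k|^2=(r_k-h)^2+2h(r_k+\Rea z_k),
\end{equation}
we can write $V:=\sum_k|\xi_k|^2=V_1+V_2$, where
\[
V_1=\sum_k(r_k-h)^2,\qquad V_2=2h\sum_k(r_k+\Rea z_k).
\]
We have
\[
m(1+h-D)=\sum_k\frac{2(r_k+\Rea z_k)}{1+r_k+|1-z_k|}
\ge\frac1{1+R}\sum_k(r_k+\Rea z_k).
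\]
So the second term in \eqref{eq:two-terms} is at least $\eta V_2$.

\step{Step 5. The position of the nearby critical point.}
The equation $P'(\zeta_1)/P(\zeta_1)=0$ says that $q_1=\sum_k\widehat y_k$. Multiply
it by $\zeta_1+h$ and use $\zeta_1q_1=q_1-1$. This gives
\[
N-n=\sum_k\xi_k\widehat y_k .
\]
Since $(1+h)y_k=1+\xi_ky_k$, we also have
\[
\widehat y_k=y_k+\frac{y_k\widehat y_k}{q_1}=y_k+\frac{(1+\xi_ky_k)\widehat y_k}N .
\]
Multiplying by $\xi_k$ and summing, we obtain the identity
\[
N+\frac nN=n+1+\sum_k\xi_ky_k+\frac1N\sum_k\xi_k^2y_k\widehat y_k .
\]
By \eqref{eq:R} and Step~3, the last term is $O(V/n)$. Taking real parts,
\begin{equation}\label{eq:N}
\bigl(|N|-n\bigr)\Bigl(1-\frac1{|N|}\Bigr)=|N|+\frac n{|N|}-n-1
\ge\Rea\sum_k\xi_ky_k-\frac{CV}n .
\end{equation}
A direct computation gives
\[
\Rea y_k=\frac1{1+r_k}+\frac{(1-r_k)(r_k+\Rea z_k)|y_k|^2}{1+r_k}.
\]
As $\xi_ky_k=(1+h)y_k-1$ and $\sum_k(r_k-h)=0$, it follows that
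\[
\Rea\sum_k\xi_ky_k=\sum_k\frac{(r_k-h)^2}{(1+h)(1+r_k)}
+(1+h)\sum_k\frac{(1-r_k)(r_k+\Rea z_k)|y_k|^2}{1+r_k}.
\]
The first sum is at least $\eta V_1$. A term of the second sum can be negative only
if $r_k>1$, and then $r_k-1=O(1/n)$ by \eqref{eq:R}. For such $k$ we also have
$r_k+\Rea z_k\le C|\xi_k|^2$. Indeed, this is immediate from \eqref{eq:xi} if
$h\ge1/2$, while $|\xi_k|>1/2$ if $h<1/2$. Hence the second sum is at least $-CV/n$.
Since $|N|\to\infty$, inequality \eqref{eq:N} gives
\[
|N|-n\ge\eta V_1-CV/n .
\]

Returning to \eqref{eq:two-terms}, we find
\[
0\ge n(W-1)\ge(\eta-C/n)V .
\]
For large $n$ this forces $V=0$, so $z_1=\cdots=z_m=-h$.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:notation} that $W=1$ in cases (i) and (ii). If the theorem
were false, Proposition~\ref{prop:dichotomy} would apply to the sequence chosen
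there. In case (A), Proposition~\ref{prop:A} shows that its terms are eventually of
type (i). In case (B), they eventually have the form given in
Proposition~\ref{prop:B}. Then \eqref{eq:hyp} and \eqref{eq:two-point} give $h\le1$,
so they are of type (ii). Both conclusions contradict the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Let $c$ attain the minimum defining $\sigma_p$. H\"older's inequality gives
$\sigma_p\tau_{p'}\ge W(P,a,c)\ge1$, and equality requires (i) or (ii). A regular
polygon gives equality for every $p$.

In case (ii), $|q|^*$ has a jump at $1/m$, whereas $r^*$ can jump only at $1/n$. So
H\"older's inequality is strict for $1<p<\infty$. For $p=1$ and $p=\infty$, the
centers $b$ and $(a+b)/2$ respectively give equality, because $\tau_\infty=n/|a-b|$
and $\tau_1=2/|a-b|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kyfan}]
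Let $\rho$ be the $k$th largest distance from $c$ to a zero. From
$r^*\le\rho+\max\{r^*-\rho,0\}$ we get
\[
1\le W\le k\rho\,\frac{\tau_1}k+(L_k-k\rho)\,\frac{\tau_\infty}n
\le L_k\max\Bigl\{\frac{\tau_1}k,\frac{\tau_\infty}n\Bigr\}.\qedhere
\]
\end{proof}

For Theorem~\ref{thm:interval} we need a local statement in a fixed degree. Let
$\mathcal X_n$ be the compact set of tuples $(z_0,\ldots,z_m)$ with centroid $0$ and
$\sigma_2=1$, where $a=z_0$ is the marked zero.

\begin{lem}\label{lem:local}
Let $n\ge3$. The set of regular $n$-gons has an open neighborhood in $\mathcal X_n$ on
which \eqref{eq:holder} holds for all $3/2\le p\le3$, with equality only at the
regular $n$-gons.
\end{lem}

\begin{proof}
In this proof, constants may depend on $n$ but not on $p$. Near a regular polygon,
all critical points are close to the center. Apply a similarity so that $a=1$ and
$\mu=1$. Write $q_j=1+\omega_j$, so that $\E\omega=0$, and put
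\[
v_1=\E(\Rea\omega)^2,\qquad v_2=\E(\Ima\omega)^2,\qquad v=v_1+v_2 .
\]
We can make $v$ as small as we wish by shrinking the neighborhood, and $v=0$ exactly
at the regular polygons.

We have $\zeta_j=O(\sqrt v)$ and $P(1)=0$. So the coefficients of $P$ differ from
those of $z^n-1$ by $O(\sqrt v)$, and its zeros differ from the $n$th roots of unity
by $O(\sqrt v)$. Hence the convex function $c\mapsto\E|z-c|^p$ has gradient
$O(\sqrt v)$ at $0$, and its Hessian is bounded below by a positive constant on
$|c|\le1/2$. Its minimizer therefore satisfies $c=O(\sqrt v)$.

Apply \eqref{eq:expansion} to $P(z+c)$ and its zero $1-c$. Here
$u_j=(c-\zeta_j)q_j=O(\sqrt v)$, so
\[
\log\bigl(Q|P(c)|\bigr)=-\frac{v_1-v_2}{m-1}+O(v^{3/2}).
\]
Taylor expansion gives
\[
\log Q=-\frac m2(v_1-v_2)+O(v^{3/2}),\qquad
\log\tau_{p'}=\frac{p'-1}2v_1+\frac12v_2+O(v^{3/2}).
\]
By the arithmetic--geometric mean inequality,
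\[
\log\sigma_p\ge\frac1n\log|P(c)|=\frac{m-2}{2(m-1)}(v_1-v_2)+O(v^{3/2}).
\]
Since $p'\ge3/2$, we conclude that
\[
\log(\sigma_p\tau_{p'})\ge\frac{v_1}4+\frac{v_2}{2(m-1)}-Cv^{3/2},
\]
which is positive for small $v>0$. At $v=0$ the product equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
For $n=2$ the product $\sigma_p\tau_{p'}$ always equals $1$, and for $n\ge n_0$ we use
Corollary~\ref{cor:holder}. Fix $3\le n<n_0$, and let $\mathcal Y_n$ be the compact
set obtained from $\mathcal X_n$ by removing the neighborhood of
Lemma~\ref{lem:local}.

Set $\tau_{p'}=\infty$ when $a$ is a multiple zero. Then $\sigma_p\tau_{p'}$ is a
continuous function from $\mathcal Y_n\times[3/2,3]$ to $(0,\infty]$. By
\cite[Theorem~1.2]{An26}, $\sigma_2\tau_2>1$ unless the zeros form a regular $n$-gon.
So this function exceeds $1$ on $\mathcal Y_n\times\{2\}$. By compactness, there is
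$\delta_n\in(0,1/2]$ such that it exceeds $1$ on $\mathcal Y_n$ whenever
$|p-2|<\delta_n$. Any $\delta\in(0,1/2]$ not exceeding the finitely many numbers
$\delta_n$ has the required property.
\end{proof}

\end{document}
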